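# Counting lattices for the fundamental lemma for unitary groups

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $F$ be a local field of characteristic $p>2$ whose residue field $k$ has $q$ elements, and let $E_1,E_2$ be totally ramified separable extensions of $F$ of degrees $n_1,n_2$. They define a maximal torus both in the unramified group $U(n_1+n_2)$ and in its endoscopic group $U(n_1)\times U(n_2)$. At a regular element $\gamma=(\gamma_1,\gamma_2)$ of this torus, the fundamental lemma of Langlands and Shelstad ([La-Sh]) compares a $\kappa$-orbital integral on the first group with a stable orbital integral on the second:

$$O^\kappa_\gamma=(-q)^r\,SO_\gamma. \tag{$*$}$$

The integer $r$ is the order of vanishing of a resultant (§1).

Laumon and Rapoport ([La-Ra]) attached to $\gamma$ four projective $k$-schemes $X,X',Y_1,Y_2$, for which $(*)$ becomes the case $f=1$ of

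$$|X(k_f)|-|X'(k_f)|=q^{fr}\,|Y_1(k_f)|\,|Y_2(k_f)|,\qquad [k_f:k]=f. \tag{$**$}$$

Their main theorem is $(**)$ for even $f$, and they conjectured it for odd $f$. They embed $X'$ in $X$ over the quadratic extension $k'$ of $k$ and show that the complement is a vector bundle on $Y_1\times Y_2$. Its rank is computed on a surface, by Grothendieck duality and a theorem of Deligne on intersection multiplicities. One may instead appeal to the affine fibrations of Kazhdan and Lusztig ([Ka-Lu] §5; see also [Ch] Proposition 3.2 and [Yu2] §2.5).

We prove the main theorem with no embedding, no fibration and no separate treatment of even and odd $r$. Part I fixes the notation and gives the statement. Part II, which takes about a page, is the whole proof. The group $\mathbb Z^2$ acts on the $\gamma$-stable lattices, and *every orbit has exactly one more point in $X$ than in $X'$*. The left side of $(**)$ is therefore the number of orbits, and one determinant computes this number.

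The two lemmas used in this count are proved here, but they are not new. The first is Lemma 3.11 of [La-Ra]. The second is the lattice form of the Jacobian in Harish-Chandra's parabolic descent ([HC]); it underlies [Ka-Lu] §5, and the same use of the Sylvester operator occurs in [Lu-So-Ze], Lemma 6.3. The simplification is that the orbit count leaves nothing else to prove.

Part III, which is not needed for the main theorem, proves $(**)$ for odd $f$ as well, and hence $(*)$, for every $p>2$. The unitary fundamental lemma was obtained for $p>n_1+n_2$ by Laumon and Ngô ([La-Ng]), using the Hitchin fibration. In characteristic zero there is a local proof in three stages:

- Zhang's theorem that Jacquet-Rallis transfer commutes with Fourier transforms ([Zh]);
- Beuzart-Plessis's deduction from it of the Jacquet-Rallis fundamental lemma ([BP]), first proved in characteristic larger than the rank by Yun ([Yu1]);
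- Xiao's passage to endoscopy by germ expansions ([Xi]).

We follow the plan of that local proof but use none of its results. The induction and the use of $SL_2(F)$ in §6 are ideas of Beuzart-Plessis, in the line of Jacquet's work [Ja] (see [Ma-Wa] for an orthogonal analogue). The reduction to parabolic descent in §8 is Xiao's idea. Our contribution is to replace Zhang's theorem by an inversion formula that is checked one lattice at a time, and the germ expansion by the evaluation of a Laurent polynomial at $(1,-1)$.

**Contents**

Part I: 1. Lattices and hermitian forms. 2. Statement of the main theorem.

Part II: 3. Two determinants. 4. Proof of the main theorem.

Part III: 5. Extensions of odd degree. 6. The Jacquet-Rallis identity. 7. The inversion formula. 8. Proof of the Langlands-Shelstad identity. 9. Remarks and examples.

References.

# PART I

## 1. Lattices and hermitian forms

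We write $F=k((\varpi))$ and $\mathcal O=k[[\varpi]]$, and we denote the valuation by $v$. Let $k_f\subset\bar k$ be the extension of degree $f$ of $k$, let $k'=k_2$, and let $\sigma$ generate $\mathrm{Gal}(k'/k)$. For a $k$-algebra $A$ and a finite extension $K$ of $k$ we put $A_K=K\otimes_kA$ and $A'=A_{k'}$.

For two $\mathcal O_K$-lattices in a finite dimensional $F_K$-vector space, put
$$[L:M]=\dim_K L/(L\cap M)-\dim_K M/(L\cap M).$$
By the theory of elementary divisors, every linear automorphism $u$ satisfies
$$[L:uL]=v(\det u). \tag{1.1}$$

Let $E=E_1\times E_2$ and $\mathcal O_E=\mathcal O_{E_1}\times\mathcal O_{E_2}$. Choose uniformizers $\pi_i$ of $E_i$ and write $\pi^a=(\pi_1^{a_1},\pi_2^{a_2})$ for $a\in\mathbb Z^2$. Choose generators $\alpha_i$ of the inverse differents of $E_i/F$, and put
$$\tau_i(x)=\mathrm{tr}_{E_i/F}(\alpha_ix),\qquad \tau(x_1,x_2)=\tau_1(x_1)+\tau_2(x_2).$$
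Then $\mathcal O_{E_i}$ is selfdual for $\tau_i(xy)$. On $E'$ and $E_i'$ we have the hermitian forms
$$\Phi_m(x,y)=\tau(\pi^mx^\sigma y)\quad(m\in\mathbb Z^2),\qquad \Psi_i(x,y)=\tau_i(x^\sigma y).$$
The forms $\Phi^+$ and $\Phi^-$ of [La-Ra] are $\Phi_{(0,0)}$ and $\Phi_{(1,1)}$.

Let $\gamma=(\gamma_1,\gamma_2)\in E'$ satisfy $\gamma\gamma^\sigma=1$ and $E_i'=F'[\gamma_i]$. The minimal polynomials $P_1,P_2\in\mathcal O'[T]$ of $\gamma_1,\gamma_2$ are assumed coprime, and
$$r=v(\mathrm{Res}(P_1,P_2)).$$

For $K\supset k'$, a lattice $L\subset E_K$ is called *stable* if $\gamma L\subset L$. By (1.1) this is the same as $\gamma L=L$. The *index* of a lattice is $\mathrm{ind}\,L=[L:(\mathcal O_E)_K]$. We use the same words for lattices in $E_{i,K}$.

Given a lattice $L\subset E_K$, let $B_i=L\cap E_{i,K}$ and let $C_i$ be the projection of $L$ to $E_{i,K}$. Their indices $b_i,c_i$ satisfy $\mathrm{ind}\,L=b_1+c_2=b_2+c_1$. We may therefore put
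$$d(L)=c_1-b_1=c_2-b_2=\mathrm{ind}\,L-b_1-b_2. \tag{1.2}$$
Since $E_i/F$ is totally ramified, the *translation* $L\mapsto\pi^{-a}L$ adds $a_i$ to both $b_i$ and $c_i$. It preserves $d$ and stability.

*Remark* 1.3 (finiteness): Let $R$ be an order in an étale $F_K$-algebra $A$ with maximal order $\mathcal O_A$, say $\varpi^c\mathcal O_A\subset R$. If $L\subset A$ is an $R$-stable lattice and $\mathfrak a=\mathcal O_AL$, then $\varpi^c\mathfrak a\subset L\subset\mathfrak a$. So only finitely many $L$ give the same fractional ideal $\mathfrak a$. Every such $\mathfrak a$ is generated by a tuple of powers of uniformizers. In particular, the stable lattices in $E_K$ or in $E_{i,K}$ are finite in number up to translation.

## 2. Statement of the main theorem

Let $s$ be $r$ or $r-1$, and let $\delta\in\{0,1\}$ have the parity of $s$. For a finite extension $K$ of $k'$ put
$$X_s(K)=\Bigl\{L\subset E_K\text{ stable}\ \Bigm|\ \mathrm{ind}\,L=\delta,\quad b_1,b_2\ge\frac{\delta-s}{2}\Bigr\},$$
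$$Y_i(K)=\{M\subset E_{i,K}\text{ stable}\mid \mathrm{ind}\,M=0\}.$$
We set $X=X_r$ and $X'=X_{r-1}$. These are the $K$-points of the schemes in Theorem 4.2 of [La-Ra]. In the notation used there,
$$(X,X')=\begin{cases}\bigl(X^+[-r',-r'],\ X^-[1-r',1-r']\bigr)&\text{if }r=2r',\\ \bigl(X^-[-r',-r'],\ X^+[-r',-r']\bigr)&\text{if }r=2r'+1.\end{cases}$$

The $k$-structures are given by the following Frobenius maps. Let $\varphi$ act on $K\otimes_kE$ by the $q$-th power map on $K$. For $X_s$, the lattice $\mathrm{Fr}(L)$ is the dual of $\varphi(L)$ for the bilinear form $\tau(\pi^{(\delta,\delta)}xy)$. For $Y_i$ one uses $\tau_i(xy)$.

For any $f\geq 1$, the $k_f$-points are the points over $\bar k=\bigcup K$ that are fixed by $\mathrm{Fr}^f$. Duality is an involution commuting with $\varphi$, so $\mathrm{Fr}^2=\varphi^2$. For even $f$ the $k_f$-points are thus the sets displayed above, with $K=k_f$.

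**THEOREM 2.1** (Laumon-Rapoport). — *If $f>0$ is even, then*
$$|X(k_f)|-|X'(k_f)|=q^{fr}\,|Y_1(k_f)|\,|Y_2(k_f)|.$$

The proof occupies §§3 and 4.

# PART II

## 3. Two determinants

**LEMMA 3.1.** — *Every stable lattice $L\subset E_K$ satisfies $d(L)\le r$.*

*Proof*: The operator $P_1(\gamma)=(0,P_1(\gamma_2))$ maps $L$ into itself, so $P_1(\gamma_2)C_2\subset B_2$. The determinant of $P_1(\gamma_2)$ on $E_{2,K}$ is $\pm\mathrm{Res}(P_1,P_2)$. Hence $[C_2:B_2]\le r$ by (1.1). □

**LEMMA 3.2.** — *Let $K$ be a finite extension of $k$. For $i=1,2$ let $\gamma_i$ be an endomorphism of a finite dimensional $F_K$-vector space $V_i$, and let $M_i\subset V_i$ be a lattice with $\gamma_iM_i\subset M_i$. Suppose that the resultant of the two characteristic polynomials has valuation $r<\infty$.*

*Then exactly $|K|^r$ lattices $L\subset V_1\oplus V_2$ are mapped into themselves by $\gamma_1\oplus\gamma_2$, meet $V_1$ in $M_1$ and project onto $M_2$.*

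*Proof*: Consider the lattice $\Lambda=\mathrm{Hom}(M_2,M_1)$ in $W=\mathrm{Hom}(V_2,V_1)$. As $M_2$ is free, a lattice with intersection $M_1$ and projection $M_2$ has the form
$$L_u=\{(x+uy,\,y)\mid x\in M_1,\ y\in M_2\}$$
for a unique $u\in W/\Lambda$. It is mapped into itself if and only if
$$S(u):=\gamma_1u-u\gamma_2\in\Lambda .$$
The endomorphism $S$ of $W$ maps $\Lambda$ into itself. Its eigenvalues are the differences between those of $\gamma_1$ and those of $\gamma_2$, so its determinant is the resultant, up to sign. By (1.1) the $K$-vector space $S^{-1}\Lambda/\Lambda$ has dimension $r$. □

## 4. Proof of the main theorem

Let $K=k_f$, and fix an orbit of $\mathbb Z^2$ on the stable lattices in $E_K$. On this orbit $d$ is constant, and $(b_1,b_2)$ takes each value in $\mathbb Z^2$ exactly once. Put $j_i=b_i-(\delta-s)/2$. By (1.2), the conditions defining $X_s(K)$ read
$$j_1\ge0,\qquad j_2\ge0,\qquad j_1+j_2=s-d.$$
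Lemma 3.1 gives $s-d\ge-1$, so there are exactly $s-d+1$ solutions. The orbit thus has $r-d+1$ points in $X(K)$ and $r-d$ points in $X'(K)$. It follows that $|X(K)|-|X'(K)|$ is the number of orbits.

Each orbit contains exactly one lattice with $b_1=c_2=0$, that is, with $(B_1,C_2)\in Y_1(K)\times Y_2(K)$. By Lemma 3.2 there are $|K|^r\,|Y_1(K)|\,|Y_2(K)|$ such lattices. This proves Theorem 2.1. □

# PART III

## 5. Extensions of odd degree

**THEOREM 5.1.** — *The relation $(**)$ also holds for every odd $f>0$.*

The proof will be completed in §8. We begin with two reductions.

For odd $f$, extending scalars from $k$ to $k_f$ preserves the hypotheses of §1 and the integer $r$, and replaces $\mathrm{Fr}$ by $\mathrm{Fr}^f$. So we may take $f=1$. A $k$-point is then a $k'$-point which is selfdual, for $\Phi_{(\delta,\delta)}$ in the case of $X_s$ and for $\Psi_i$ in the case of $Y_i$.

Let $\mathcal L_m$ be the set of all stable lattices in $E'$ that are selfdual for $\Phi_m$. For $L\in\mathcal L_m$ the lattice $B_i$ is the dual of $C_i$. Hence $b_i=m_i-c_i$, that is,
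$$2b_i=m_i-d .$$
Thus $\mathcal L_m$ is empty unless $m_1\equiv m_2\pmod 2$. It is finite, since it meets each translation orbit at most once.

If $m=(\delta,\delta)$, this equation gives $\mathrm{ind}\,L=\delta$ and $d\equiv s\pmod 2$. Lemma 3.1 then forces $d\le s$, so that $b_i\ge(\delta-s)/2$. Therefore $X_s(k)=\mathcal L_{(\delta,\delta)}$. Likewise $Y_i(k)$ is the set of all stable lattices that are selfdual for $\Psi_i$. We have to prove
$$|\mathcal L_{(0,0)}|-|\mathcal L_{(1,1)}|=(-q)^r\,|Y_1(k)|\,|Y_2(k)|, \tag{5.2}$$
which is $(*)$ written in terms of lattices.

The second reduction is the usual Cayley transform.

**LEMMA 5.3.** — *There is $\theta=(\theta_1,\theta_2)\in\mathcal O_E$ such that $\mathcal O'[\theta]=\mathcal O'[\gamma]$. The resultant of the characteristic polynomials of $\theta_1$ and $\theta_2$ has valuation $r$. The integers $\Delta=[\mathcal O_E:\mathcal O[\theta]]$ and $\Delta_i=[\mathcal O_{E_i}:\mathcal O[\theta_i]]$ satisfy*
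$$\Delta=\Delta_1+\Delta_2+r.$$

*Proof*: Among the $q+1$ elements of norm $1$ in $k'$, choose $\zeta$ different from the residues of $\gamma_1$ and $\gamma_2$. Choose $\varepsilon\in k'^\times$ with $\varepsilon^\sigma=-\varepsilon$. The element
$$\theta=\varepsilon\,\frac{\gamma+\zeta}{\gamma-\zeta}$$
is integral and fixed by $\sigma$, and $(\theta-\varepsilon)(\gamma-\zeta)=2\varepsilon\zeta\in k'^\times$. By the Cayley-Hamilton theorem, the inverse of a unit $u$ of $\mathcal O_{E'}$ lies in $\mathcal O'[u]$. Hence $\mathcal O'[\theta]=\mathcal O'[\gamma]$.

The quotient of $\mathcal O'[\gamma_1]\times\mathcal O'[\gamma_2]$ by $\mathcal O'[\gamma]$ is $\mathcal O'[T]/(P_1,P_2)$. By (1.1) its length is the valuation of the resultant. The same computation applies to $\theta$, which generates the same rings. The remaining assertions follow. □

## 6. The Jacquet-Rallis identity

In this section and the next, $P\in\mathcal O[T]$ is any monic separable polynomial of degree $n\ge1$. We put
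$$R=\mathcal O[T]/(P),\qquad A=F[T]/(P),$$
and write $\theta$ for the class of $T$. An *$R$-lattice* is a lattice in $A$ mapped into itself by $\theta$, and an *$R'$-lattice* is such a lattice in $A'$.

Let $\lambda:A\to F$ be the coefficient of $\theta^{n-1}$ in the basis $1,\theta,\dots,\theta^{n-1}$. We write $L^\sharp$ for the dual of $L\subset A$ with respect to $\lambda(xy)$, and for the dual of $L\subset A'$ with respect to $\lambda(x^\sigma y)$. The matrix $(\lambda(\theta^{i+j}))_{0\le i,j<n}$ has ones on the antidiagonal and zeros above it, so $R^\sharp=R$ and $R'^\sharp=R'$.

For $\xi\in A^\times$ put
$$Z(\xi)=\sum_{\substack{L\text{ an }R\text{-lattice}\\ 1\in L,\ \xi\in L^\sharp}}(-1)^{[L:R]},\qquad N(\xi)=\bigl|\{R'\text{-lattices }L\mid 1\in L,\ L^\sharp=\xi L\}\bigr|.$$
The condition $L^\sharp=\xi L$ says that $L$ is selfdual for $\lambda(\xi x^\sigma y)$.

The lattices that occur satisfy $R\subset L\subset\xi^{-1}R$, respectively $R'\subset L\subset\xi^{-1}R'$. So both numbers vanish unless $\xi\in R$. For $\xi\in R$ they depend only on the finite $k$-algebra $\bar R=R/\xi R$:
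$$Z(\xi)=\sum_{\text{ideals }I\subset\bar R}(-1)^{\dim_kI},\qquad N(\xi)=\bigl|\{\text{ideals }J\subset\bar R'\mid J=\mathrm{Ann}(J^\sigma)\}\bigr|. \tag{6.1}$$
To see this, take $I=\xi L/\xi R$ and $J=\xi L/\xi R'$. In the second case note that $L^\sharp=\{y\in R'\mid(\xi L)^\sigma y\subset\xi R'\}$.

The next statement is the Jacquet-Rallis fundamental lemma, in the lattice formulation of [Yu1].

**THEOREM 6.2.** — *We have $Z(\xi)=N(\xi)$ for all $\xi\in A^\times$.*

Fix a character $\psi$ of $F$ that is trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. Give $A$ the Haar measure for which $R$ has volume $1$. The complement of $A^\times$ has measure zero. We write
$$\widehat\phi(x)=\int_A\phi(\xi)\,\psi(\lambda(x\xi))\,d\xi,\qquad \nu(x)=v(\mathrm N_{A/F}\,x).$$
We shall deduce the theorem from the following proposition, which is proved in §7.

**PROPOSITION 6.3.** — *The functions $Z$ and $N$ are integrable. For $\phi=Z$ and for $\phi=N$ we have*
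$$\widehat\phi(-1/x)=(-q)^{-\nu(x)}\,\widehat\phi(x)\qquad(x\in A^\times).$$

*Proof of Theorem 6.2*: We argue by induction on $n$.

(a) We first show that $Z(\xi)=N(\xi)$ whenever $\lambda(\xi)\notin\varpi\mathcal O$. We may assume that $\xi\in R$. Then $\xi=cQ(\theta)$, where $c\in\mathcal O^\times$ and $Q\in\mathcal O[T]$ is monic of degree $n-1$ and prime to $P$ in $F[T]$.

If $n=1$, then $\bar R=0$ and both numbers equal $1$. Suppose that $n>1$. A sufficiently small change in the lower coefficients of $Q$ multiplies $\xi$ by an element of $1+\varpi R$, and so does not affect $\bar R$. Since the discriminant is a nonzero polynomial in these coefficients, we may assume that $Q$ is separable.

Now $\bar R=\mathcal O[T]/(P,Q)$ is also the finite algebra attached to the polynomial $Q$ and the invertible element $P$ of $F[T]/(Q)$. The equality follows from (6.1) and the induction hypothesis.

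(b) The function $D=\widehat Z-\widehat N$ is bounded and continuous. By (a) and Proposition 6.3,
$$D(x+b)=D(x)\quad(b\in\varpi^{-1}\mathcal O),\qquad D(-1/x)=(-q)^{-\nu(x)}D(x).$$
Suppose that $x$ and $1+\varpi x$ are invertible, and put
$$x_1=x+\frac1\varpi,\qquad x_2=\varpi-\frac1{x_1}=\frac{\varpi^2x}{1+\varpi x},\qquad x_3=\frac1\varpi-\frac1{x_2}=-\frac1{\varpi^2x}.$$
Then $x_1x_2x_3=-1/\varpi$. Applying the two rules alternately, we get
$$D(\varpi^2x)=D(-1/x_3)=(-q)^{-\nu(x_1x_2x_3)}D(x)=(-q)^nD(x).$$
By continuity this holds for all $x\in A$. Iterating, and using that $D$ is bounded, we find $D=0$.

The Fourier transform is injective on integrable functions, so $Z=N$ almost everywhere. By (6.1) both functions are invariant under the open subgroup $R^\times$ of $A^\times$. They therefore agree everywhere. □

## 7. The inversion formula

*Proof of Proposition 6.3*:

(a) On $A^\times$ we have $Z=\sum_{L\ni1}(-1)^{[L:R]}\mathbf 1_{L^\sharp}$, and $L^\sharp$ has volume $q^{-[L:R]}$. Group the lattices $L$ according to the fractional ideal $\mathfrak a=\mathcal O_AL\supset\mathcal O_A$. Those with a given $\mathfrak a$ are multiples, by a generator of $\mathfrak a$, of the finitely many $R$-lattices that generate $\mathcal O_A$ (Remark 1.3). The sum of the volumes is therefore at most a constant times $\sum_{\mathfrak a\supset\mathcal O_A}q^{-[\mathfrak a:\mathcal O_A]}$, which is a product of convergent geometric series.

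So $Z$ is integrable and may be transformed term by term:
$$\widehat Z(x)=\sum_{L\ni1,\,x}(-q)^{-[L:R]}.$$
The map $L\mapsto x^{-1}L$ is a bijection from the $R$-lattices containing $1$ and $x$ onto those containing $1$ and $-1/x$. It adds $\nu(x)$ to $[L:R]$. This is the formula for $Z$.

(b) For an $R'$-lattice $L$ let $U_L$ be its stabilizer in $A'^\times$, which is compact and open. Put
$$\Xi_L=\{\xi\in A^\times\mid L^\sharp=\xi L\}.$$
This set is either empty or a coset of $U_L\cap A^\times$, and $N=\sum_{L\ni1}\mathbf 1_{\Xi_L}$.

By Remark 1.3 the $R'$-lattices form finitely many orbits under $A'^\times$. We treat each orbit separately. Choose $L$ in it, and give $A'$ the additive Haar measure for which $L$ has volume $1$. The members of the orbit that contain $1$ are the lattices $w^{-1}L$ with $w\in(L\cap A'^\times)/U_L$. From $(w^{-1}L)^\sharp=w^\sigma L^\sharp$ we get
$$\Xi_{w^{-1}L}=ww^\sigma\,\Xi_L .$$
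The substitution $\xi=\beta ww^\sigma$ has modulus $q^{-\nu(ww^\sigma)}$, and this number is also $\mathrm{vol}(wU_L)/\mathrm{vol}(U_L)$. The contribution of the orbit to $\widehat N(x)$ is therefore
$$\sum_w\int_{ww^\sigma\Xi_L}\psi(\lambda(x\xi))\,d\xi=\frac1{\mathrm{vol}(U_L)}\int_{\Xi_L}\Bigl(\int_L\psi(\lambda(\beta xww^\sigma))\,dw\Bigr)d\beta .$$
For $x=0$ all terms are nonnegative and the right side is finite. This shows that $N$ is integrable, and it justifies the computation for all $x$.

For each $\beta\in\Xi_L$, the lattice $L$ is selfdual for the hermitian form $\lambda(\beta w_1^\sigma w_2)$, and multiplication by $x$ is selfadjoint. By the lemma below, the inner integral already satisfies the required formula. □

The lemma is a special case of Weil's formula for the Fourier transform of a quadratic character ([We]). We give a direct proof.

**LEMMA 7.1.** — *Let $L$ be a selfdual lattice, of volume $1$, in a hermitian space $(V,\Phi)$ over $F'$. For a selfadjoint automorphism $x$ of $V$ put $\Gamma(x)=\int_L\psi(\Phi(w,xw))\,dw$. Then*
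$$\Gamma(-x^{-1})=(-q)^{-v(\det x)}\,\Gamma(x).$$

*Proof*: We claim that for $a\in F^\times$
$$\Gamma_1(a):=\int_{\mathcal O'}\psi(aww^\sigma)\,dw=(-q)^{\min(0,v(a))},$$
where $\mathcal O'$ has volume $1$. This is clear if $v(a)\ge0$. If $v(a)=-1$, the integral is $q^{-2}(1-(q+1))=-q^{-1}$, because each element of $k^\times$ is the norm of $q+1$ elements of $k'$. If $v(a)\le-2$, the units contribute nothing: the norm $\mathcal O'^\times\to\mathcal O^\times$ is a surjective homomorphism, and $\int_{\mathcal O^\times}\psi(at)\,dt=0$. In that case $\Gamma_1(a)=q^{-2}\Gamma_1(\varpi^2a)$, and the claim follows by induction.

The lattice $L$ has a basis $(e_j)$ that is orthogonal for the hermitian form $\Phi(\cdot,x\,\cdot)$. Indeed, the trace $\mathcal O'\to\mathcal O$ is surjective, so polarization shows that the least valuation of this form on $L\times L$ is attained at some pair $(e,e)$. The line $\mathcal O'e$ then splits off, and one continues with its orthogonal complement.

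Put $a_j=\Phi(e_j,xe_j)$. The vectors $e_j^*=a_j^{-1}xe_j$ form the dual basis for $\Phi$, so they are again a basis of $L$. Hence $v(\det x)=\sum_jv(a_j)$. In the basis $(e_j^*)$ the form $\Phi(\cdot,x^{-1}\cdot)$ is diagonal with entries $1/a_j$. Thus
$$\Gamma(x)=\prod_j\Gamma_1(a_j),\qquad\Gamma(-x^{-1})=\prod_j\Gamma_1(-1/a_j).$$
We conclude with the identity $\min(0,-t)=\min(0,t)-t$. □

## 8. Proof of the Langlands-Shelstad identity

We return to $E$, with $\theta$ as in Lemma 5.3 and $R=\mathcal O[\theta]$. The $R'$-lattices are exactly the stable lattices in $E'$. For a lattice in $E$ or $E_i$, the symbol $\vee$ denotes the dual for $\tau(xy)$ or $\tau_i(xy)$.

To a lattice $L$ in $E$ or $E'$, and to a lattice $M$ in $E_i$ or $E_i'$, we attach the formal series
$$h_L(z_1,z_2)=(1-z_1)(1-z_2)\sum_{\pi^a\in L}z_1^{a_1}z_2^{a_2},\qquad h_M(t)=(1-t)\sum_{\pi_i^a\in M}t^a .$$

**LEMMA 8.1.** — *These series are Laurent polynomials, and*
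$$h_M(1)=1,\qquad h_L(t,1)=h_{B_1}(t),\qquad h_L(1,t)=h_{B_2}(t).$$

*Proof*: The coefficients of $h_M$ are the first differences of the indicator function of the condition $\pi_i^a\in M$. This function is $0$ for $a\ll0$ and $1$ for $a\gg0$, which settles the case of $M$.

The coefficients of $h_L$ are the mixed second differences of the indicator function of $\pi^a\in L$. For $c$ large enough, this condition fails as soon as some $a_i<-c$. It is equivalent to $\pi_1^{a_1}\in B_1$ when $a_2\ge c$, and to $\pi_2^{a_2}\in B_2$ when $a_1\ge c$. So only finitely many coefficients are nonzero. Summing them over $a_2$, or over $a_1$, gives the stated values by telescoping. □

**PROPOSITION 8.2.** — *Let $\mathcal U$ be the finite set of $R$-lattices in $E$ with $b_1=c_2=0$. Let $\mathcal U_i$ be the finite set of $\mathcal O[\theta_i]$-lattices of index $0$ in $E_i$. Then*

$$\sum_{L\in\mathcal L_{(0,0)}}h_L(z_1^2,z_2^2)+z_1z_2\sum_{L\in\mathcal L_{(1,1)}}h_L(z_1^2,z_2^2)=(-1)^\Delta\sum_{L\in\mathcal U}h_L(-z_1,-z_2)\,h_{L^\vee}(z_1,z_2), \tag{i}$$

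$$\sum_{M\in Y_i(k)}h_M(t^2)=(-1)^{\Delta_i}\sum_{M\in\mathcal U_i}h_M(-t)\,h_{M^\vee}(t). \tag{ii}$$

*Proof*: Apply Theorem 6.2 with $A=E$, taking for $\xi$ the element of $E^\times$ such that $\lambda(\xi x)=\tau(\pi^mx)$ for all $x$. Since $[L:R]=\mathrm{ind}\,L+\Delta$, we obtain
$$|\{L\in\mathcal L_m\mid1\in L\}|=(-1)^\Delta\sum_{\substack{L\text{ an }R\text{-lattice}\\1\in L,\ \pi^m\in L^\vee}}(-1)^{\mathrm{ind}\,L}.$$
Multiply by $z^m=z_1^{m_1}z_2^{m_2}$ and sum over $m\in\mathbb Z^2$.

On the left, only the exponents $m=e+2a$ with $e=(0,0)$ or $(1,1)$ contribute, and $\mathcal L_{e+2a}=\pi^{-a}\mathcal L_e$. The result is
$$\sum_e z^e\sum_{L\in\mathcal L_e}\ \sum_{\pi^a\in L}z^{2a}.$$

On the right, each $R$-lattice is uniquely of the form $\pi^{-a}L$ with $L\in\mathcal U$. Its index is $a_1+a_2$, and the two conditions on it become $\pi^a\in L$ and $\pi^{m-a}\in L^\vee$. The result is
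$$(-1)^\Delta\sum_{L\in\mathcal U}\Bigl(\sum_{\pi^a\in L}(-z)^a\Bigr)\Bigl(\sum_{\pi^b\in L^\vee}z^b\Bigr).$$
All these series have exponents bounded below. Multiplying by $(1-z_1^2)(1-z_2^2)$ gives (i).

For (ii), apply Theorem 6.2 to $A=E_i$ and the linear forms $\tau_i(\pi_i^mx)$, $m\in\mathbb Z$. A selfdual lattice has index $m/2$, so only even $m$ contribute on the left. The same summation, multiplied by $1-t^2$, gives (ii). □

*Proof of Theorem 5.1*: In (ii) take $t=1$ for $i=1$, and $t=-1$ for $i=2$. By Lemma 8.1,
$$|Y_1(k)|=(-1)^{\Delta_1}\sum_{M\in\mathcal U_1}h_M(-1),\qquad |Y_2(k)|=(-1)^{\Delta_2}\sum_{M\in\mathcal U_2}h_{M^\vee}(-1).$$
In (i) take $(z_1,z_2)=(1,-1)$. Since $L^\vee\cap E_2=C_2^\vee$, Lemma 8.1 gives
$$|\mathcal L_{(0,0)}|-|\mathcal L_{(1,1)}|=(-1)^\Delta\sum_{L\in\mathcal U}h_{B_1}(-1)\,h_{C_2^\vee}(-1).$$
The summand depends only on $(B_1,C_2)\in\mathcal U_1\times\mathcal U_2$. By Lemma 3.2, applied to $\theta_1,\theta_2$ with $K=k$, each pair occurs exactly $q^r$ times. The right side is therefore
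$$(-1)^{\Delta-\Delta_1-\Delta_2}\,q^r\,|Y_1(k)|\,|Y_2(k)|.$$
As $\Delta-\Delta_1-\Delta_2=r$ by Lemma 5.3, this is (5.2). □

## 9. Remarks and examples

(9.1) *The rank of the vector bundle.* The space $S^{-1}\Lambda/\Lambda$ in Lemma 3.2 is the space of linear maps $M_2\to V_1/M_1$ that intertwine $\gamma_2$ and $\gamma_1$. The computation of its dimension does not use the finiteness of $K$. It therefore also gives Proposition 6.2 of [La-Ra], which is where duality and Deligne's theorem enter that paper.

(9.2) *The case $n_1=n_2=1$.* Let $K\supset k'$ have $Q$ elements. The orbits of §4 correspond to the elements $u\in\varpi^{-r}\mathcal O_K/\mathcal O_K$, and $d$ is the order of the pole of $u$. Hence
$$|X_s(K)|=(s+1)+\sum_{d=1}^{r}(s-d+1)(Q^d-Q^{d-1})=\sum_{j=0}^sQ^j,$$
and $|X(K)|-|X'(K)|=Q^r$.

(9.3) *The cusp.* Suppose that $\mathcal O[\theta_2]=k+\pi_2^2\mathcal O_{E_2}$, as in example (10.4) of [La-Ra]. Then $\Delta_2=1$, and $\mathcal U_2$ consists of $\mathcal O_{E_2}$ and the lattices
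$$k\,(\pi_2^{-1}+c)+\pi_2\mathcal O_{E_2}\qquad(c\in k).$$
The polynomial $h_M$ is $1$ for $\mathcal O_{E_2}$, it is $t^{-1}-1+t$ for $c=0$, and it is $t$ for $c\neq0$. Proposition 8.2 (ii) at $t=1$ gives
$$|Y_2(k)|=-\bigl(1-3-(q-1)\bigr)=q+1.$$
This agrees with the fact that $Y_2$ is a projective line.
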